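# The Lam–Yao–Bathia theorem without perturbation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Yao and Bathia proved convergence rates for the autocovariance estimator of a factor loading matrix and for the resulting precision matrix estimator. For strong factors, and noise variance groups of size comparable to the dimension, the rates do not depend on the dimension. We give a short, self-contained proof for all factor strengths. The loading rate follows from Parseval's identity and the fact that the two off-diagonal blocks of an orthogonal matrix have equal Frobenius norm. The precision rate follows from one identity that exhibits an approximate inverse. We use no eigenvalue perturbation bound, no variational principle and no Woodbury formula.

## 1. Earlier proofs and what is new

The main result of Lam, Yao and Bathia [1] is their Theorem 1, on the loading matrix. Their Theorems 2 and 3 derive its consequences for the covariance and precision matrices. We prove all three, with numbering as in the arXiv version. We do not treat their separate extension to factors of unequal strengths.

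### Known proofs of the loading rate

The known routes first bound the error in the sample autocovariances, which is routine. They differ in how they pass to eigenvectors.

* The original proof quotes Stewart's invariant subspace theorem [2, Theorem 8.1.10], whose proof solves a quadratic matrix equation by iteration. This route is still in use; see, for example, [3].
* One can stack the autocovariances and treat the estimator as a matrix of singular vectors [4, 5]. Wedin's theorem [6] then applies. For the loading space, so does the bound of Luo, Han and Zhang [7], which rests on the Eckart–Young–Mirsky theorem.
* The shortest route we know to both the loading space and the individual columns uses a Davis–Kahan bound [8] involving only population eigenvalue gaps. Yu, Wang and Samworth [9] prove such a bound by locating the sample eigenvalues, with the Weyl or Hoffman–Wielandt inequality, and then estimating a residual. Vu and Lei [10, Corollary 4.1] combine a curvature inequality with the variational characterization of the leading eigenspace.

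Faster rates for this and related estimators are available under additional assumptions on the noise [4, 11]. Here we keep the assumptions of [1].

### Known proofs of the precision rate

The standard method is the Sherman–Morrison–Woodbury formula [1, 12, 13]. In [1] it produces six error terms. These require separate perturbation bounds for three inverses: the noise covariance, the factor covariance and the inner Woodbury matrix.

### What is new

1. **The passage to eigenvectors becomes a counting argument** (Section 3.1). We never show that a sample eigenvalue is near a population eigenvalue, and we use no optimality property of eigenvectors. We only ask on which side of a midpoint one sample eigenvalue lies, and either answer gives the bound. The resulting inequality is known [9, 10], and identity (3) below is the starting point of Hoffman and Wielandt [14]. The contribution is the shorter derivation, which we have not seen elsewhere.

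2. **The single identity (12) replaces the Woodbury expansion.** None of the three auxiliary inverses is estimated. The idea of treating an error as a multiplicative factor is borrowed from relative perturbation theory [15]. The factor we use is modelled on the operators that compare nearby projections in [16].

3. **The role of distinct eigenvalues is made exact.** The loading space, covariance and precision rates do not need distinct eigenvalues. For individual columns we give the dependence on the gap. Section 5 shows that the hypothesis in [1] that the eigenvalues "are different" cannot be read as mere distinctness for each sample size.

## 2. Statement

Write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Limits are as $n\to\infty$. The integers $r,k_0\ge1$ are fixed, and $p=p_n>r$.

We observe
$$y_t=Bx_t+\epsilon_t\in\mathbb R^p,\qquad t=1,\dots,n.$$
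Here $B=(b_1,\dots,b_r)$ is deterministic, $x_t\in\mathbb R^r$ is stationary, and $\epsilon_t$ is white noise with mean zero and covariance $D$. We assume $\operatorname{Cov}(\epsilon_t,x_{t'})=0$ for $t'\le t$. Future factors may be correlated with past noise.

For $u,v\in\{x,\epsilon,y\}$, put
$$\Sigma_{uv}(k)=\operatorname{Cov}(u_{t+k},v_t),\qquad 
\widetilde\Sigma_{uv}(k)=\frac1{n-k}\sum_{t=1}^{n-k}(u_{t+k}-\bar u)(v_t-\bar v)^T,$$
and let $Z_{uv}(k)=\widetilde\Sigma_{uv}(k)-\Sigma_{uv}(k)$. Fix $\delta\in[0,1]$ and $l_x,l_{x\epsilon},l_\epsilon\in(0,1/2]$, and set
$$\mu=p^{1-\delta},\qquad h=n^{-l_x}+p^{\delta/2}n^{-l_{x\epsilon}}+p^\delta n^{-l_\epsilon}.$$

We use the following hypotheses from [1].

* **(A)** $\mathbb E\|x_t\|^2=O(1)$, and the singular values of $\Sigma_{xx}(0)$ and $\Sigma_{xx}(1)$ are bounded away from zero.
* **(B)** $\|b_i\|^2\asymp\mu$ for every $i$.
* **(C)** The squared distance from each $b_i$ to the span of the other columns is $\asymp\mu$.
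* **(D)** For $0\le k\le k_0$, the entries of $Z_{xx}(k)$ have rate $n^{-l_x}$, those of $Z_{x\epsilon}(k)$ and $Z_{\epsilon x}(k)$ have rate $n^{-l_{x\epsilon}}$, and those of $Z_{\epsilon\epsilon}(k)$ have rate $n^{-l_\epsilon}$.
* **(E)** $\|B\Sigma_{x\epsilon}(k)\|=o(\mu)$ for $1\le k\le k_0$, and $h\to0$.

The first part of (E) is the cross-covariance condition of [1, Theorem 1], written before the loadings are normalized.

As in [1], the rates in (D) must be uniform enough to be summed over entries. We need only that the root mean square of the entries of each matrix, and of the diagonal entries of $Z_{\epsilon\epsilon}(0)$, is $O_P$ of the stated rate. This holds whether (D) is read as a bound on the largest entry or as a uniform second-moment bound.

**The loading estimator.** Define
$$L=\sum_{k=1}^{k_0}\Sigma_{yy}(k)\Sigma_{yy}(k)^T,\qquad 
\widetilde L=\sum_{k=1}^{k_0}\widetilde\Sigma_{yy}(k)\widetilde\Sigma_{yy}(k)^T.$$
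Let $a_1,\dots,a_p$ and $\hat a_1,\dots,\hat a_p$ be orthonormal eigenbases of these matrices, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and $\hat\lambda_1\ge\dots\ge\hat\lambda_p$. As in [1], choose signs so that $a_j^T\hat a_j\ge0$. Put
$$A=(a_1,\dots,a_r),\quad \hat A=(\hat a_1,\dots,\hat a_r),\quad P=AA^T,\quad \hat P=\hat A\hat A^T.$$

**The covariance estimator.** This requires two more hypotheses from [1].

* **(M1)** $D=\sum_j\sigma_j^2\Delta_j$, where the $\Delta_j$ are the coordinate projections of a known partition of $\{1,\dots,p\}$ into groups of sizes $m_j$. The $\sigma_j^2$ are uniformly bounded away from zero and infinity.
* **(M2)** With $s=\min_jm_j$ and $\kappa=(\mu/s)^{1/2}h$, we have $\kappa\to0$ and $r/s<\kappa$.

Write $\Sigma=\Sigma_{yy}(0)$ and $S=\widetilde\Sigma_{yy}(0)$. Define
$$\hat\sigma_j^2=\frac1{nm_j}\sum_{t=1}^n\|\Delta_j(I-\hat P)y_t\|^2,\qquad 
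\hat D=\sum_j\hat\sigma_j^2\Delta_j,\qquad 
\hat\Sigma=\hat P(S-\hat D)\hat P+\hat D.$$
The square on the norm is missing from the displayed definition in [1], but is used in its proof.

**Theorem.** *Assume (A)–(E).*

**(a) Loadings.** *We have*
$$\|\hat P-P\|_F=O_P(h),\qquad \min_{O^TO=I_r}\|\hat AO-A\|_F=O_P(h).$$
*If the nonzero eigenvalues of $L$ are distinct, then*
$$\|\hat A-A\|_F=O_P(h/\gamma),\qquad\text{where }\ \gamma=\mu^{-2}\min_{j\le r}(\lambda_j-\lambda_{j+1}).$$
*In particular, $\|\hat A-A\|=O_P(h)$ if the eigenvalues remain separated on their natural scale $\mu^2$, that is, if $\liminf\gamma>0$.*

**(b) Covariance.** *We have $\|S-\Sigma\|=O_P(\mu h)$, even without (E). Under (M1) and (M2), also $\|\hat\Sigma-\Sigma\|=O_P(\mu h)$.*

**(c) Precision.** *Under (M1) and (M2), $\hat\Sigma$ is invertible with probability tending to one, and*
$$\|\hat\Sigma^{-1}-\Sigma^{-1}\|=O_P\big(\{1+(\mu/s)^{1/2}\}h\big).$$
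*If also $\mu h\to0$, then $\|S^{-1}-\Sigma^{-1}\|=O_P(\mu h)$.*

Parts (a), (b) and (c) correspond to Theorems 1, 2 and 3 of [1]. The original proof of Theorem 1 constructs some orthonormal basis of an invariant subspace, so it addresses the assertion with the rotation $O$. Part (a) covers both that assertion and the one about the eigenvectors themselves.

## 3. Proof of the loading rate

### 3.1 The counting argument

This subsection applies to any two real symmetric matrices $L$ and $\widetilde L$.

Put $w_{ik}=(a_i^T\hat a_k)^2$. Both bases are orthonormal, so every row and every column of $(w_{ik})$ sums to one. Cut this matrix after row $j$ and after column $j$. The two off-diagonal blocks have the same sum:
$$d_j:=\sum_{i\le j<k}w_{ik}=j-\sum_{i,k\le j}w_{ik}=\sum_{k\le j<i}w_{ik}.\tag{1}$$

**Lemma.** *For $1\le j<p$,*
$$(\lambda_j-\lambda_{j+1})^2\,d_j\le4\|\widetilde L-L\|_F^2.\tag{2}$$

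*Proof.* Since $a_i^T(\widetilde L-L)\hat a_k=(\hat\lambda_k-\lambda_i)\,a_i^T\hat a_k$, Parseval's identity gives
$$\|\widetilde L-L\|_F^2=\sum_{i,k}(\hat\lambda_k-\lambda_i)^2w_{ik}.\tag{3}$$
Let $g=\lambda_j-\lambda_{j+1}$. If $\hat\lambda_j\le(\lambda_j+\lambda_{j+1})/2$, then $\lambda_i-\hat\lambda_k\ge g/2$ throughout the block $i\le j<k$. Otherwise $\hat\lambda_k-\lambda_i\ge g/2$ throughout the block $k\le j<i$. In either case, (1) shows that the sum in (3) is at least $g^2d_j/4$. ∎

The numbers $d_j$ control all three errors in (a). With $d_0=0$,
$$\begin{aligned}
\|\hat P-P\|_F^2&=2r-2\sum_{i,k\le r}w_{ik}=2d_r,\\
\|\hat a_j-a_j\|^2&=2-2\sqrt{w_{jj}}\le2(1-w_{jj})=2\sum_{i\ne j}w_{ij}\le2(d_{j-1}+d_j).
\end{aligned}\tag{4}$$

For the rotation we make the usual choice, as in [9]. Take a singular value decomposition $\hat A^TA=U\operatorname{diag}(c_i)V^T$ and put $O=UV^T$. Since $0\le c_i\le1$,
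$$\|\hat AO-A\|_F^2=2r-2\sum_ic_i\le2r-2\sum_ic_i^2=2d_r.\tag{5}$$

### 3.2 Inserting the hypotheses

*Signal.* By (B), $\|B\|=O(\sqrt\mu)$. A unit vector $v\in\mathbb R^r$ has a coordinate with $|v_i|\ge r^{-1/2}$, so (C) gives $\|Bv\|\gtrsim\sqrt\mu$. Thus all $r$ singular values of $B$ are $\asymp\sqrt\mu$.

For $1\le k\le k_0$, the matrix
$$\Sigma_{yy}(k)=B\Sigma_{xx}(k)B^T+B\Sigma_{x\epsilon}(k)$$
has norm $O(\mu)$, and its range lies in that of $B$. For a unit vector $u$ in the range of $B$, (A) and (E) give
$$(u^TLu)^{1/2}\ge\|\Sigma_{yy}(1)^Tu\|\ge\|B\Sigma_{xx}(1)^TB^Tu\|-o(\mu)\gtrsim\mu.$$
Hence, for large $n$, $P$ is the projection onto the range of $B$, and
$$\lambda_1\asymp\lambda_r\asymp\mu^2,\qquad\lambda_{r+1}=0.\tag{6}$$

*Error.* At each lag, bilinearity gives
$$Z_{yy}=BZ_{xx}B^T+BZ_{x\epsilon}+Z_{\epsilon x}B^T+Z_{\epsilon\epsilon}.$$
By (B) and (D), for $0\le k\le k_0$,
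$$\|Z_{yy}(k)\|_F=O_P\big(\mu n^{-l_x}+\sqrt{\mu p}\,n^{-l_{x\epsilon}}+pn^{-l_\epsilon}\big)=O_P(\mu h).\tag{7}$$
Since $h\to0$,
$$\|\widetilde L-L\|_F\le\sum_{k=1}^{k_0}\big(2\|\Sigma_{yy}(k)\|+\|Z_{yy}(k)\|\big)\|Z_{yy}(k)\|_F=O_P(\mu^2h).$$

The lemma and (6) now give $d_r=O_P(h^2)$. If $\gamma>0$, the lemma also gives $d_j=O_P(h^2/\gamma^2)$ for every $j\le r$. Equations (4) and (5) prove (a). ∎

## 4. Proof of the covariance and precision rates

The first assertion of (b) is (7) with $k=0$. From now on assume (M1) and (M2), and put
$$N=P-\hat P,\qquad Q=I-P,\qquad C=B\Sigma_{xx}(0)B^T,\qquad \hat C=\hat P(S-\hat D)\hat P.$$
Then $\Sigma=C+D$ and $\hat\Sigma=\hat C+\hat D$. The matrix $C$ has the same range as $P$, and its nonzero eigenvalues are $\asymp\mu$. The only conclusion of (a) that we use is $\|N\|_F=O_P(h)$.

### 4.1 The noise variances

We show that
$$\|\hat D-D\|=O_P(\kappa).\tag{8}$$
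For a sequence of vectors $u_1,\dots,u_n$, define a seminorm by $|u|_j^2=(nm_j)^{-1}\sum_t\|\Delta_ju_t\|^2$. Since $QB=0$, the residual is $(I-\hat P)y_t=Q\epsilon_t+Ny_t$. Therefore
$$\hat\sigma_j=|Q\epsilon+Ny|_j.\tag{9}$$
Whiteness of the noise and the definition of $h$ give
$$\mathbb E\|\bar\epsilon\|^2=\operatorname{tr}(D)/n=O(p/n),\qquad p/n\le pn^{-2l_\epsilon}\le\mu h^2.\tag{10}$$
The next three estimates are uniform in $j$, however many groups there are.

*The noise itself.* We have
$$|\epsilon|_j^2-\sigma_j^2=m_j^{-1}\big\{\operatorname{tr}(\Delta_jZ_{\epsilon\epsilon}(0))+\|\Delta_j\bar\epsilon\|^2\big\}.$$
By Cauchy–Schwarz, the trace is at most $m_j^{1/2}\|\operatorname{diag}Z_{\epsilon\epsilon}(0)\|_F$ in absolute value. So (D) and (10) give
$$|\epsilon|_j^2-\sigma_j^2=O_P\big((p/s)^{1/2}n^{-l_\epsilon}+p/(ns)\big)=O_P(\kappa).$$

*The effect of $Q$.* For every vector $v$,
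$$\big|\|\Delta_jQv\|^2-\|\Delta_jv\|^2\big|
=\big|\|\Delta_jPv\|^2-2(P\Delta_jv)^TPv\big|
\le2\|Pv\|^2+\sum_i\|P\Delta_iv\|^2.$$
The right side does not depend on $j$. At $v=\epsilon_t$, its expectation is $3\operatorname{tr}(PD)\le3r\|D\|$. Averaging over $t$ and applying Markov's inequality gives
$$|Q\epsilon|_j^2-|\epsilon|_j^2=O_P(1/s)=O_P(\kappa).$$

*The effect of $N$.* By (A) and (10), $\mathbb E\|\bar y\|^2=O(\mu+p/n)=O(\mu)$. Together with (7), this shows that $G=n^{-1}\sum_ty_ty_t^T=S+\bar y\bar y^T$ has norm $O_P(\mu)$. Thus
$$|Ny|_j^2\le s^{-1}\operatorname{tr}(NGN)\le s^{-1}\|G\|\,\|N\|_F^2=O_P(\kappa^2).$$

The first two estimates give $|Q\epsilon|_j^2=\sigma_j^2+O_P(\kappa)$. The third, with the triangle inequality in (9), gives $\hat\sigma_j=|Q\epsilon|_j+O_P(\kappa)$. Squaring proves (8).

### 4.2 The covariance matrix

Since $C=PCP$,
$$\hat C-C=\hat P(S-\Sigma+D-\hat D)\hat P-NC\hat P-PCN.$$
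Using (7), (8) and $\kappa\le\mu h$, we obtain
$$\|\hat C-C\|=O_P(\mu h).\tag{11}$$
Equations (8) and (11) prove (b). ∎

### 4.3 The precision matrix

Put $\Omega=\Sigma^{-1}$. Since $\Sigma\succeq D$, we have $\|\Omega\|=O(1)$. Since $\|Cv\|\gtrsim\mu\|Pv\|$ for all $v$, we also have
$$\mu\|P\Omega\|\lesssim\|C\Omega\|=\|I-D\Omega\|=O(1).$$
So $P\Omega$ is small enough to cancel the factor $\mu$ in (11). Multiplying by $I+N$ puts a factor $P$ next to that error. Indeed, $\hat C\hat P=\hat C$ gives $\hat C(I+N)=\hat CP$, and $C=CP$. Hence
$$\boxed{\ \hat\Sigma(I+N)-\Sigma=(\hat C-C)P+(\hat D-D)+\hat DN.\ }\tag{12}$$
Multiplying on the right by $\Omega$ gives
$$\hat\Sigma(I+N)\Omega=I+R,\qquad R=(\hat C-C)P\Omega+(\hat D-D+\hat DN)\Omega.$$
By (8) and (11), $\|R\|=O_P(h+\kappa)=o_P(1)$. On the event $\|R\|\le1/2$, the matrix $I+R$ has an inverse of norm at most $2$. Then $\hat\Sigma$ is invertible too, with $\hat\Sigma^{-1}=(I+N)\Omega(I+R)^{-1}$. Consequently
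$$\|\hat\Sigma^{-1}-\Omega\|=\|(N\Omega-\Omega R)(I+R)^{-1}\|\le2\|\Omega\|\,(\|N\|+\|R\|)=O_P(h+\kappa).$$

Finally, $S\Omega=I+R'$, where $R'=(S-\Sigma)\Omega$ has norm $O_P(\mu h)$. If $\mu h\to0$, the same calculation with $N=0$ gives $\|S^{-1}-\Omega\|=O_P(\mu h)$. This proves (c). ∎

## 5. Distinctness for each sample size is not enough

This section is not needed for the proof. It shows that the separation condition in the last sentence of (a) reflects a necessary correction to the wording of [1].

**Proposition.** *There is a sequence of models satisfying (A)–(E), with $h=3n^{-1/2}$ and with distinct nonzero eigenvalues of $L$ for every $n$, such that*
$$\mathbb P\Big(\min_\pm\|\hat a_1\pm a_1\|\ge1/\sqrt2\Big)\ge1/4\qquad\text{for all }n\ge3.$$

*Proof.* We use Le Cam's two-point argument. Take $p=n$, $r=2$, $k_0=1$ and $\delta=0$. Let $x_t=\xi_t+\xi_{t-1}$, where all the $\xi_t\sim N(0,I_2)$ and $\epsilon_t\sim N(0,I_p)$ are independent. Then $\Sigma_{xx}(0)=2I_2$ and $\Sigma_{xx}(1)=I_2$.

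The coordinates of $(x_t,\epsilon_t)$ are independent, 1-dependent Gaussian sequences with bounded variances. Each entry in (D) therefore has second moment $O(1/n)$, uniformly. So (D) holds with all exponents equal to $1/2$.

Let $e_1,e_2$ be the first two coordinate vectors of $\mathbb R^p$. For $0<\tau\le1$, consider the two loading matrices
$$B_1=\sqrt p\,(\sqrt{1+\tau}\,e_1,\ e_2),\qquad B_2=\sqrt p\,(e_1,\ \sqrt{1+\tau}\,e_2).$$
Both models satisfy (A)–(E). In model $i$, the matrix $L=(B_iB_i^T)^2$ has nonzero eigenvalues $p^2(1+\tau)^2>p^2$, and $a_1=\pm e_i$.

Fix $n$ and let $\tau\downarrow0$. The two Gaussian densities of $(y_1,\dots,y_n)$ converge pointwise to the same density. By Scheffé's lemma, we can choose $\tau=\tau_n>0$ so that the two laws $\mathbb P_1,\mathbb P_2$ have total variation distance at most $1/2$.

The events $F_i=\{\min_\pm\|\hat a_1\pm e_i\|<1/\sqrt2\}$ are disjoint, because $\|e_1\pm e_2\|=\sqrt2$. Hence
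$$\mathbb P_1(F_1)+\mathbb P_2(F_2)\le\mathbb P_1(F_1)+\mathbb P_1(F_2)+\tfrac12\le\tfrac32.$$
For each $n$, choose a model $i$ with $\mathbb P_i(F_i)\le3/4$. ∎

The argument applies to any estimator of $a_1$, so the obstruction does not depend on the estimation method.
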